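\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[top=1.3in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\PMap}{\mathsf{PMap}}
\DeclareMathOperator{\tw}{\mathsf{tw}}
\newcommand{\Mapc}{\overline{\Map}_c}

\renewcommand{\paragraph}[1]{\medskip
\noindent \textbf{#1}}

\title[Finite quotients of big mapping class groups]{Every finite group is a quotient of the mapping class group of the Loch Ness monster}
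\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be the Loch Ness monster, the orientable surface with one end and infinite genus. We show that its mapping class group $\Map(L)$ has proper finite index subgroups. In fact it surjects onto every finite group, and onto an ultrapower of every countable group. The same holds for the closure of the compactly supported mapping class group of any surface of infinite type. This settles the remaining cases of the question of which big pure mapping class groups have proper finite index subgroups: all of them do. We also show that a countable quotient of $\Map(L)$ kills every mapping class supported on a locally finite union of disjoint one-holed subsurfaces.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a connected, orientable surface without boundary, and let $\Map(S)$ be the group of isotopy classes of its orientation preserving homeomorphisms. We write $\PMap(S)$ for the subg 
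roup fixing every end, and $\Mapc(S)$ for the closure of the subgroup of compactly supported classes. A \emph{puncture} is an isolated planar end. Our main result is the following.

\begin{theorem}\label{main}
Let $S$ be a surface of infinite type, and let $G$ be one of these groups:
\begin{enumerate}
\item[(a)] $\Mapc(S)$;
\item[(b)] $\Map(S)$, provided that exactly one end of $S$ is not a puncture.
\end{enumerate}
Then for every countable group $\Lambda$, there is a surjective homomorphism from $G$ to a nonprincipal ultrapower of $\Lambda$ over a countable index set. In particular, $G$ surjects onto every finite group.
\end{theorem}

Case (b) includes the Loch Ness monster $L$ and the flute surface $\R^2 - \Z^2$.

Mapping class groups of finite type surfaces are residually finite. For infinite type it is a basic question whether there is any proper finite index subgroup at all; see \cite{AV} for a survey of this circle of problems. Patel and Vlamis \cite{PV} showed that $\PMap(S)$ is residually finite exactly when $S$ has finite genus. Aramayona, Patel and Vlamis \cite{APV} showed that $\PMap(S)$ surjects onto $\Z$ when at least two ends are accumulated by genus. This left the surfaces with exactly one end accumulated by genus, the simplest of which is $L$. Domat \cite{Domat}, together with Dickmann in the case of $L$, constructed discontinuous homomorphisms from $\Mapc(S)$ onto $\Q$, and Malestein and Tao \cite{MT} did the same for the full mapping class group of the flute. Since $\Q$ is divisible, these give no subgroups of finite index. To our knowledge, it was not known whether $\Map(L)$ has a proper finite index subgroup or a nonabelian countable quotient.

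If at most one end is accumulated by genus, then $\PMap(S) = \Mapc(S)$ by \cite{PV}. Theorem \ref{main} and \cite{APV} therefore give a complete answer for pure mapping class groups.

\begin{corollary}
For every surface $S$ of infinite type and every $k \geq 1$, the group $\PMap(S)$ has a normal subgroup of index $k$.
\end{corollary}

Some hypothesis is needed in case (b): the mapping class group of the sphere minus a Cantor set has no proper finite index subgroup \cite{Vlamis}. See \cite{BDR} for a systematic study of when big mapping class groups have discontinuous homomorphisms.

Theorem \ref{main} also produces large continuous groups as abstract quotients. Suppose $\Lambda$ is a countable dense subgroup of a compact metrizable group. Taking limits along the ultrafilter maps any nonprincipal ultrapower of $\Lambda$ over a countable set onto the compact group. Also, such an ultrapower of $\overline{\Q}$ is an algebraically closed field of characteristic zero and cardinality $2^{\aleph_0}$, hence is isomorphic to $\C$. This gives:

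\begin{corollary}
Each group $G$ in Theorem \ref{main} surjects onto every compact metrizable group, and onto $\mathrm{SL}_d(\C)$ for every $d$.
\end{corollary}

Our second result limits what a countable quotient can detect. A \emph{one-holed subsurface} is a compact, connected subsurface of positive genus with connected boundary. Call a mapping class \emph{scattered} if it is supported on a locally finite union of pairwise disjoint one-holed subsurfaces. Fix an exhaustion $\Sigma_1 \subset \Sigma_2 \subset \cdots$ of $L$, where $\Sigma_n$ is one-holed of genus $n$. We write $T_c$ for the Dehn twist about a curve $c$.

\begin{theorem}\label{scattered}
Let $\rho : \Map(L) \to Q$ be a homomorphism to a countable group. Then $\rho$ kills every scattered mapping class. If $Q$ is finite, then $\rho$ also kills $\prod_n T_{\partial \Sigma_n}^{k_n}$ for every sequence of integers $k_n$.
\end{theorem}

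In particular, every finite quotient kills a dense subgroup. It also kills the nested multitwists on which homomorphisms to $\Q$ can be detected.

\vskip 0.3cm

The proof of Theorem \ref{scattered} adapts the argument by which Chen and Mann \cite[\S 2]{CM}, following Rosendal \cite{Rosendal} and Mann \cite{Mann}, prove that diffeomorphism groups have no proper countable index subgroups. Their idea is that the factors of an infinite product with disjoint supports can be prescribed independently, which is more freedom than countably many cosets can absorb. A commutator then isolates a single factor. In $\Map(L)$ the commutator step requires supports that can be moved off themselves, whereas our finite quotients are detected on infinite products whose supports separate the end from a base point. On those products, a similar freedom to prescribe every factor is what makes our homomorphisms surjective.

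Several ideas in the proof of Theorem \ref{main} are borrowed. Using one projection complex for each curve in a sequence leaving an end is the strategy of \cite{Domat}, and adding a marked point comes from the appendix to that paper. Families of counting functions that are exactly additive outside a bounded set of indices go back to Rhemtulla \cite{Rhemtulla}, and were used by Bestvina, Bromberg and Fujiwara \cite{BBFverbal} to study verbal width. Conner and Spencer \cite{CS} used ultrafilters to map the Hawaiian earring group onto finite groups. Here we replace quasimorphisms by long lists of functions with values in an arbitrary group, all but nine of which are multiplicative on any given pair of elements. The exact form of the projection axioms in \cite{BBFS} is what makes this possible.

\section{Proof of Theorem \ref{scattered}}

Call an infinite, locally finite family of pairwise disjoint one-holed subsurfaces of $L$ \emph{sparse} if its complement has infinite genus. Taking connected sums along a locally finite family of discs shows that sparse families exist with any prescribed sequence of genera. The complement of a sparse family has one puncture for each member, and these converge to a single end accumulated by genus. The classification of surfaces \cite{Richards} therefore gives the following change of coordinates principle. If $(D_i)$ and $(D_i')$ are sparse, then any orientation preserving homeomorphisms $D_i \to D_i'$ extend simultaneously to a homeomorphism of $L$.

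\begin{proof}[Proof of Theorem \ref{scattered}]
Let $f$ be scattered. A finite family of disjoint one-holed subsurfaces can be enlarged to a sparse one, and an infinite locally finite family is the union of two sparse ones. So we may assume that $f = \prod_i f_i$, where $f_i \in \Map(D_i)$ and $(D_i)$ is sparse. Here mapping classes of compact subsurfaces are taken relative to the boundary.

\paragraph{Step 1: the diagonal argument.}
Choose a sparse family $(D_{a,k,i})$, indexed by $a, i \in \N$ and $k \in \Z$, with orientation preserving identifications $D_{a,k,i} \cong D_i$. Set
\[ P_a = \prod_{k,i} \Map(D_{a,k,i}), \qquad P = \prod_a P_a . \]
By local finiteness there is a natural homomorphism $P \to \Map(L)$. Let $H$ be the kernel of its composition with $\rho$, and list the cosets of $H$ in $P$ as $g_1H, g_2H, \ldots$, repeating if necessary.

We claim that $H$ projects onto $P_a$ for some $a$. If not, then for each $a$ we can choose $u_a \in P_a$ outside the projection of $g_aH$. The element $(u_a)_a$ of $P$ then lies in no coset, which is absurd. Fix an index $a$ as in the claim.

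\paragraph{Step 2: the commutator.}
Let $u \in P_a$ have coordinate $f_i$ on $D_{a,k,i}$ for $k \geq 0$, and trivial coordinate for $k<0$. Choose $u' \in H$ projecting to $u$. We have no control over the other coordinates of $u'$. By change of coordinates, there is a homeomorphism $t$ that takes each $D_{a,k,i}$ to $D_{a,k+1,i}$, respecting the identifications, and is the identity on each $D_{b,k,i}$ with $b \neq a$.

In the commutator $u' t u'^{-1} t^{-1}$ the uncontrolled coordinates cancel, and what remains is $f_i$ on $D_{a,0,i}$ for each $i$. This mapping class lies in $\ker \rho$, and it is conjugate to $f$ by change of coordinates. Thus $\rho(f) = 1$.

\paragraph{Step 3: twists.}
Now let $Q$ be finite, and write $T_n = T_{\partial \Sigma_n}$. Dividing each $k_n$ by $|Q|$ with remainder expresses $\prod T_n^{k_n}$ as a $|Q|$-th power times finitely many elements of the form $\prod_{n \in E} T_n$, with $E \subset \N$. Each $T_n$ is scattered. So it suffices to kill $\prod_{n \in E} T_n$ when $E$ lies in one residue class modulo $5$ and $\min E \geq 3$.

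For $n \in E$, the subsurfaces between $\partial\Sigma_{n-2}$ and $\partial\Sigma_{n+2}$ are pairwise disjoint. They have genus $4$, and can be identified with each other so that the curves $\partial \Sigma_n$ correspond. Their mapping class group is generated by twists about nonseparating curves \cite[Ch.~4]{FM}, so every $T_n$ is given by one and the same word in such twists. Each nonseparating curve lies in a one-holed torus within its subsurface. Hence $\prod_{n \in E} T_n$ is a finite product of scattered classes.
\end{proof}

\section{Counting large twists}

In this section we fix an orientable surface. A \emph{curve} is an isotopy class of essential simple closed curves, and two curves \emph{cross} if their geometric intersection number is nonzero. Let $\Y$ be a set of pairwise crossing curves, and let $\Gamma$ be a group of mapping classes preserving $\Y$. Our goal is the following statement.

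\begin{proposition}\label{level}
Let $A, B \in \Y$ be distinct, with $T_A, T_B \in \Gamma$. Let $\Lambda$ be a countable group and $m$ an odd positive integer. Then there are functions $\phi_1, \ldots, \phi_m : \Gamma \to \Lambda$ with these properties.
\begin{enumerate}
\item For any $g,h \in \Gamma$, we have $\phi_j(gh) = \phi_j(g)\phi_j(h)$ for all but at most $9$ values of $j$.
\item $\phi_j(g)$ depends only on the curve $gA$, and is trivial if $gA = A$.
\item For any $\lambda_1, \ldots, \lambda_m \in \Lambda$, some $g \in \langle T_A, T_B\rangle$ satisfies $\phi_j(g) = \lambda_j$ for all $j$.
\end{enumerate}
\end{proposition}

\paragraph{Twisting numbers.}
Suppose that $X$ and $Z$ cross $Y$. Let $d^\pi_Y(X,Z)$ be the diameter of the union of their projections to the annular complex of $Y$, as in \cite[\S 2.4]{MM}. We also need a signed version. Consider the lifts of $X$ and $Z$ that run across the annular cover associated to $Y$, all oriented towards the same side. Let $\tw_Y(X,Z)$ be the average of the largest and the smallest algebraic intersection number of a lift of $X$ with a lift of $Z$. This is antisymmetric in $X$ and $Z$, and invariant under orientation preserving homeomorphisms. With a suitable sign convention, the following hold up to a universal additive error \cite[\S 2.4]{MM}:
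\begin{equation}\label{coarse}
\begin{gathered}
|\tw_Y(X,Z)| \approx d^\pi_Y(X,Z), \qquad \tw_Y(X, T_Y^N X) \approx N,\\
\tw_Y(X,Z) + \tw_Y(Z,W) \approx \tw_Y(X,W).
\end{gathered}
\end{equation}

There is a constant $\theta_0$, independent of the surface, such that distinct $X,Y,Z \in \Y$ satisfy the \emph{projection axioms}:
\begin{itemize}
\item $d^\pi_Y(X,X) \leq \theta_0$;
\item at most one of $d^\pi_Y(X,Z)$ and $d^\pi_X(Y,Z)$ exceeds $\theta_0$;
\item only finitely many $W \in \Y - \{X,Z\}$ have $d^\pi_W(X,Z) > \theta_0$.
\end{itemize}
The second is Behrstock's inequality \cite{Behrstock}. See \cite[\S 5]{BBF} for all three, with uniform constants due to Leininger. They carry over to infinite type, as in \cite{Domat}. Indeed, any three curves lie in a subsurface of finite type, and a curve $W$ with $d^\pi_W(X,Z)$ large must lie in the subsurface filled by $X$ and $Z$.

We use the following theorem of Bestvina, Bromberg, Fujiwara and Sisto. It says that a bounded perturbation turns Behrstock's inequality into an equality.

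\begin{theorem}[{\cite[Theorem 4.1]{BBFS}}]\label{strong}
Given the projection axioms, there are $\theta>0$ and functions $d_Y : (\Y - \{Y\})^2 \to [0,\infty)$, for $Y \in \Y$, such that $|d_Y - d^\pi_Y| \leq \theta$, such that $d_{gY}(gX,gZ) = d_Y(X,Z)$ for $g \in \Gamma$, and such that:
\begin{enumerate}
\item[(A1)] $d_Y$ is symmetric and satisfies the triangle inequality;
\item[(A2)] $d_Y(X,X) \leq \theta$;
\item[(A3)] if $d_V(X,Y) > \theta$, then $d_Y(X,W) = d_Y(V,W)$ for all $W \neq Y$;
\item[(A4)] for any $X$ and $Z$, only finitely many $Y$ have $d_Y(X,Z) > \theta$.
\end{enumerate}
\end{theorem}

These properties persist when $\theta$ is increased. So we may also assume that $d_Y$ is within $\theta$ of $|\tw_Y|$, and that the errors in \eqref{coarse} are at most $\theta$.

For $X, X' \neq Y$, write $X \sim_Y X'$ if $d_Y(X,W) = d_Y(X',W)$ for all $W \neq Y$. This is an equivalence relation, and by (A2) it implies $d_Y(X,X') \leq \theta$. Axiom (A3) now reads
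\begin{equation}\label{alike}
d_V(X,Y) > \theta \quad \Longrightarrow \quad X \sim_Y V.
\end{equation}
For $X, Z \in \Y$ define the finite set
\[ I(X,Z) = \{ Y \in \Y - \{X,Z\} : d_Y(X,Z) > 5\theta \}. \]
For $Y \in I(X,Z)$, let $\delta_Y(X,Z)$ be the real number with absolute value $d_Y(X,Z)$ and the sign of $\tw_Y(X,Z)$. Then $\delta_Y(Z,X) = -\delta_Y(X,Z)$.

The number $\delta_Y(X,Z)$ \emph{does not change when $X$ or $Z$ is replaced by a $\sim_Y$-equivalent curve}. To see that the sign is preserved, note that $X \sim_Y X'$ gives $|\tw_Y(X,X')| \leq 2\theta$. So $\tw_Y(X',Z)$ is within $3\theta$ of $\tw_Y(X,Z)$, whose absolute value exceeds $4\theta$.

The next two lemmas are versions of the results on standard paths in \cite{BBFS}. We prove them in the form we need. For distinct $U,V \in I(X,Z)$, write $U<V$ if $d_U(X,V) > \theta$.

\begin{lemma}\label{order}
This is a total order on $I(X,Z)$, and it is reversed by exchanging $X$ and $Z$. If $U<V$, then $X \sim_V U$ and $Z \sim_U V$.
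\end{lemma}

\begin{proof}
Suppose $U<V$. Then $X \sim_V U$ by \eqref{alike}, so $d_V(X,U) \leq \theta$ and $V \not< U$. Also $d_V(Z,U) = d_V(Z,X) > \theta$. This shows that $Z \sim_U V$, and that $V$ precedes $U$ in $I(Z,X)$.

If instead $d_U(X,V) \leq \theta$, then $d_U(Z,V) > \theta$ by (A1). So $Z \sim_V U$, which gives $d_V(X,U) = d_V(X,Z) > \theta$, that is, $V<U$.

Finally, suppose $U<V<W$. Then $d_V(U,W) = d_V(X,Z) > \theta$, so $W \sim_U V$. Hence $d_U(X,W) = d_U(X,V) > \theta$, and $U<W$.
\end{proof}

Let $\omega(X,Z)$ be the finite sequence of numbers $\delta_Y(X,Z)$, with $Y$ running through $I(X,Z)$ in order. For a finite sequence $\alpha$ of real numbers, let $\alpha^{-1}$ be the reversed sequence with all signs changed. Then $\omega(Z,X) = \omega(X,Z)^{-1}$, the sequence $\omega(X,X)$ is empty, and $\omega(gX,gZ) = \omega(X,Z)$ for $g \in \Gamma$.

\begin{lemma}\label{tripod}
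For any $X_0,X_1,X_2 \in \Y$, there are sequences $\alpha_0,\alpha_1,\alpha_2$, and sequences $\beta_{ij}$ of length at most $3$, such that $\omega(X_i,X_j)$ is the concatenation $\alpha_i\, \beta_{ij}\, \alpha_j^{-1}$ whenever $0 \leq i<j \leq 2$.
\end{lemma}

\begin{proof}
For $\{i,j,k\} = \{0,1,2\}$, let $J_i$ be the set of $U \in \Y - \{X_0,X_1,X_2\}$ such that $X_j \sim_U X_k$ and $d_U(X_i,X_j) > 5\theta$. This set is contained in both $I(X_i,X_j)$ and $I(X_i,X_k)$. It inherits the same order from each, and $\delta_U(X_i,X_j) = \delta_U(X_i,X_k)$ for $U \in J_i$. Let $\alpha_i$ list these numbers in that order. The sets $J_i$ and $J_j$ are disjoint, since a common element $U$ would have $X_i \sim_U X_j$.

We work in the ordered set $I = I(X_i,X_j)$, and claim:
\[ \text{if } V \in I - \{X_k\} \text{ and } d_V(X_i,X_k) > \theta, \text{ then every } U<V \text{ lies in } J_i. \]
Indeed, $X_i \sim_V U$ by Lemma \ref{order}, so $d_V(X_k,U) > \theta$. It follows that $U \neq X_k$ and $X_k \sim_U V$. Lemma \ref{order} also gives $X_j \sim_U V$, and so $U \in J_i$. Symmetrically, if $V \in I - \{X_k\}$ and $d_V(X_j,X_k) > \theta$, then every $U>V$ lies in $J_j$.

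Every $V \in J_i$ satisfies the hypothesis of the claim, so $J_i$ is an initial segment of $I$. Likewise $J_j$ is a terminal segment. By the triangle inequality, each $V \in I - \{X_k\}$ has $d_V(X_i,X_k) > \theta$ or $d_V(X_j,X_k) > \theta$. So among any three elements of $I - \{X_k\}$, the smallest lies in $J_i$ or the largest lies in $J_j$. Counting $X_k$ itself, at most three elements of $I$ lie outside $J_i \cup J_j$.
\end{proof}

To prescribe the entries of $\omega$, we use chains of curves.

\begin{lemma}\label{chain}
Let $Y_0, \ldots, Y_{m+1} \in \Y$, with consecutive terms distinct, and suppose that $d_{Y_j}(Y_{j-1},Y_{j+1}) > 5\theta$ for $1 \leq j \leq m$. Then the $Y_j$ are pairwise distinct, and
\[ \delta_{Y_j}(Y_0,Y_{m+1}) = \delta_{Y_j}(Y_{j-1},Y_{j+1}) \qquad (1 \leq j \leq m). \]
For each other curve $W \in \Y$, there is $i$ such that $d_W(Y_0,Y_{m+1}) = d_W(Y_i,Y_{i+1})$.
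\end{lemma}

\begin{proof}
Fix $i$. We show by induction on $j>i$ that $Y_i \neq Y_j$ and $Y_i \sim_{Y_j} Y_{j-1}$. This is clear for $j=i+1$. If it holds for some $j \leq m$, then $d_{Y_j}(Y_i,Y_{j+1}) = d_{Y_j}(Y_{j-1},Y_{j+1}) > \theta$. Then $Y_i \neq Y_{j+1}$ by (A2), and $Y_i \sim_{Y_{j+1}} Y_j$ by \eqref{alike}. In particular $Y_0 \sim_{Y_j} Y_{j-1}$. Reversing the chain gives $Y_{m+1} \sim_{Y_j} Y_{j+1}$, and the displayed formula follows.

Now let $W$ be different from all the $Y_j$. For $1 \leq j \leq m$, one of $d_{Y_j}(Y_0,W)$ and $d_{Y_j}(Y_{m+1},W)$ exceeds $\theta$. By \eqref{alike}, every $Y_j$ is therefore $\sim_W$-equivalent to $Y_0$ or to $Y_{m+1}$. Take the least $i \geq 0$ with $Y_{i+1} \sim_W Y_{m+1}$. Then $Y_i \sim_W Y_0$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{level}]
By (A4) there is $M \geq 5\theta$ with $d_W(A,B) \leq M$ for all $W \in \Y - \{A,B\}$. Put $C_j = A$ for even $j$, and $C_j = B$ for odd $j$. By \eqref{coarse}, the number $\delta_{C_j}(C_{j-1}, T_{C_j}^N C_{j-1})$ is defined for large $N$ and tends to $+\infty$ with $N$. As $\Lambda$ is countable, we can choose integers $N(j,\lambda)$, for $1 \leq j \leq m$ and $\lambda \in \Lambda$, so that the numbers
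\[ t(j,\lambda) = \delta_{C_j}\big(C_{j-1},\, T_{C_j}^{N(j,\lambda)} C_{j-1}\big) \]
are pairwise distinct and greater than $M$. Define $\ell_j : \R \to \Lambda$ by $\ell_j(\pm t(j,\lambda)) = \lambda^{\pm 1}$, and $\ell_j(s) = 1$ for all other $s$. For a finite sequence, set $\ell_j(s_1, \ldots, s_r) = \ell_j(s_1) \cdots \ell_j(s_r)$. Then $\ell_j(\alpha^{-1}) = \ell_j(\alpha)^{-1}$. Finally, define
\[ \phi_j(g) = \ell_j\big(\omega(A, gA)\big). \]
Property (2) is immediate.

For (1), apply Lemma \ref{tripod} to $(X_0,X_1,X_2) = (A, gA, ghA)$. The sequences $\beta_{01}, \beta_{12}, \beta_{02}$ have at most $9$ entries in total, and for each real number $s$ there is at most one $j$ with $\ell_j(s) \neq 1$. So for all but at most $9$ values of $j$, the function $\ell_j$ is trivial on all these entries. For such $j$, put $a_i = \ell_j(\alpha_i)$. Since $\omega(gA,ghA) = \omega(A,hA)$, we obtain
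\[ \phi_j(g)\phi_j(h) = (a_0a_1^{-1})(a_1a_2^{-1}) = a_0a_2^{-1} = \phi_j(gh). \]

For (3), set $g_0 = 1$ and $g_j = g_{j-1}T_{C_j}^{N(j,\lambda_j)}$ for $1 \leq j \leq m$, and let $g = g_m$. Put $Y_0 = A$ and $Y_j = g_{j-1}C_j$ for $1 \leq j \leq m+1$. Since $m$ is odd, $Y_{m+1} = gA$. As $T_{C_j}$ fixes $C_j$, we have $Y_j = g_jC_j$ for $j \leq m$. Thus each pair $\{Y_i,Y_{i+1}\}$ equals $g_i\{A,B\}$, and
\[ (Y_{j-1},Y_j,Y_{j+1}) = g_{j-1}\big(C_{j-1},\, C_j,\, T_{C_j}^{N(j,\lambda_j)}C_{j-1}\big). \]
By Lemma \ref{chain}, the sequence $\omega(A,gA)$ contains each $t(j,\lambda_j)$ exactly once, and its other entries have absolute value at most $M$. Hence $\phi_j(g) = \lambda_j$ for every $j$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $S$, $G$ and $\Lambda$ as in the statement. Let $e$ be an end of $S$ that is not a puncture. One exists because $S$ has infinite type, and in both cases it is fixed by $G$. Choose a point $p \in S$. Let $\Gamma$ be the preimage of $G$ in the group $\Map(S,p)$ of mapping classes with $p$ as a marked point. The forgetful map $\Gamma \to G$ is onto. By the Birman exact sequence, its kernel consists of point-pushing maps, which are compactly supported. From now on, curves are taken in $S - \{p\}$.

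\begin{proof}
We first apply Proposition \ref{level} at infinitely many places leaving the end $e$.

Choose disjoint separating curves $c_1, c_2, \ldots$ bounding a decreasing neighborhood basis of $e$, with $p$ outside all of these neighborhoods. Since $e$ is not a puncture, we may pass to a subsequence so that no two consecutive curves bound an annulus. Let $R_n$ be the subsurface between $c_{3n-1}$ and $c_{3n+1}$. The $R_n$ are pairwise disjoint and form a locally finite family.

Put $A_n = c_{3n}$. Neither half of $R_n$ is an annulus, so $R_n$ contains a curve $c$ crossing $A_n$. Let $B_n = T_c A_n$, which is a curve in $R_n$ different from $A_n$. Let $\Y_n$ be the $\Gamma$-orbit of $A_n$. It contains $B_n$, and $T_{A_n}, T_{B_n} \in \Gamma$.

\begin{lemma}\label{cross}
Any two distinct curves in $\Y_n$ cross.
\end{lemma}

\begin{proof}
Suppose that $Y, Y' \in \Y_n$ have disjoint representatives. Each separates $p$ from $e$. So their sides $F$ and $F'$ containing $p$ are nested, say $F \subset F'$. It is enough to show that the region between them has finite type and Euler characteristic zero. It is then an annulus missing $p$, so $Y=Y'$.

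In case (b), the surfaces $F$ and $F'$ are homeomorphic and of finite type, and the claim follows.

In case (a), every element of $G$ agrees on a given compact subsurface, up to isotopy, with a compactly supported homeomorphism. By isotopy extension, there is therefore a compactly supported homeomorphism $h$ that fixes $p$ and takes $Y$ to $Y'$. Then $h(F) = F'$. Let $K$ be a compact subsurface containing $Y$ and the support of $h$ in its interior. The surfaces $F$ and $F'$ agree outside $K$, and $h$ maps $F \cap K$ onto $F' \cap K$. So the region between them is compact with Euler characteristic zero.
\end{proof}

Apply Proposition \ref{level} to $\Y_n$, $A_n$ and $B_n$, with $m = 2n+1$. We obtain functions $\phi_{n,j} : \Gamma \to \Lambda$, indexed by the countable set
\[ \Omega = \{ (n,j) : n \geq 1,\ 1 \leq j \leq 2n+1 \}. \]

\paragraph{Step 1: definition of the homomorphism.}
Call $E \subset \Omega$ \emph{thin} if the number of $j$ with $(n,j) \in E$ is bounded independently of $n$. Finite sets are thin, and so are finite unions of thin sets, but $\Omega$ is not. So there is an ultrafilter $\U$ on $\Omega$ containing the complement of every thin set, and it is nonprincipal. Let $\Lambda^\Omega/\U$ be the corresponding ultrapower, and define
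\[ \Phi : \Gamma \to \Lambda^\Omega/\U, \qquad \Phi(g) = \big[(\phi_{n,j}(g))_{(n,j) \in \Omega}\big]. \]
Given $g,h \in \Gamma$, the set of $(n,j)$ with $\phi_{n,j}(gh) \neq \phi_{n,j}(g)\phi_{n,j}(h)$ is thin, by Proposition \ref{level}(1). Therefore $\Phi$ is a homomorphism.

\paragraph{Step 2: surjectivity.}
Let $(\lambda_{n,j}) \in \Lambda^\Omega$ be arbitrary. By Proposition \ref{level}(3), for each $n$ there is $g_n \in \langle T_{A_n}, T_{B_n} \rangle$ with $\phi_{n,j}(g_n) = \lambda_{n,j}$ for all $j$. Each $g_n$ has a representative with compact support in the interior of $R_n$. So the infinite product $g = \prod_n g_n$ is defined, and it fixes $p$. It is a limit of compactly supported classes, and hence lies in $\Gamma$.

The factors other than $g_n$ are the identity on $R_n$, so $gA_n = g_nA_n$. By Proposition \ref{level}(2), we get $\phi_{n,j}(g) = \lambda_{n,j}$ for all $(n,j) \in \Omega$. Thus $\Phi$ is onto.

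\paragraph{Step 3: forgetting the marked point.}
A compactly supported element $g \in \Gamma$ fixes $A_n$ for all large $n$. By Proposition \ref{level}(2), only finitely many $\phi_{n,j}(g)$ are nontrivial, so $\Phi(g) = 1$. In particular $\Phi$ is trivial on the kernel of $\Gamma \to G$, and it descends to a surjection $G \to \Lambda^\Omega/\U$. When $\Lambda$ is finite, this ultrapower is isomorphic to $\Lambda$.
\end{proof}

\end{document}
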